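\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\CC{{\mathcal C}}
\def\cl{\mathrm{cl}}
\def\W{{\mathfrak W}}
\def\rr{{\mathfrak r}}
\def\RR{{\mathfrak R}}
\def\aa{{\mathfrak a}}
\def\mm{{\mathfrak m}}
\def\sym{{\mathbf s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Division by $2$ via ideals]{Division by $2$ on odd degree hyperelliptic curves via ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=(a,b)$ be a point of a hyperelliptic curve $y^2=f(x)$ of odd degree over an algebraically closed field $K$ with $\mathrm{char}(K)\ne 2$. Yu.~G.~Zarhin expressed the Mumford representations of all halves of $P$ in the jacobian through the square roots $\sqrt{a-\alpha}$, where $\alpha$ runs over the roots of $f$. We give a one-page proof of his theorem. An ideal that represents a half of $P$ carries a square root of the operator $a-x$, and this turns the ideal into a copy of $K[t]$. The proof needs no analysis of divisors of small degree, no addition algorithm and no prior knowledge of the number of points of order $2$. It also shows in a few lines how the halves depend on the signs of the square roots.
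\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ with $\mathrm{char}(K)\ne 2$. Fix an integer $g\ge 1$ and distinct $\alpha_1,\dots,\alpha_{2g+1}\in K$, and denote by $\CC$ the smooth projective curve of genus $g$ with affine equation
$$y^2=f(x)=\prod_{i=1}^{2g+1}(x-\alpha_i).$$
It has a single point $\infty$ at infinity, where $x$ has a double pole. This point and the points $\W_i=(\alpha_i,0)$ are fixed by the hyperelliptic involution $\iota\colon(x,y)\mapsto(x,-y)$. We regard $\CC$ as a subvariety of its jacobian $J$ by means of $Q\mapsto\cl((Q)-(\infty))$, where $\cl$ stands for the divisor class. Then $\iota(Q)=-Q$.

A {\sl half} of $P=(a,b)\in\CC(K)$ is a point $\aa\in J(K)$ with $2\aa=P$. Zarhin \cite[Th. 3.2]{Zarhin} proved that the halves of $P$ correspond bijectively to the collections of square roots $r_i=\sqrt{a-\alpha_i}$ with product $-b$, and he wrote down their Mumford representations. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below. The case $g=1$ is treated in \cite{BZ}, and an algorithm for halving arbitrary points of $J$ is due to M.~Stoll \cite[Sect. 5]{Stoll}.

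The proof in \cite{Zarhin} begins by classifying the principal divisors $D-m(\infty)$ with $D$ effective and $m\le 2g+1$. It deduces that every half is given by a divisor of degree $g$ that avoids the $\W_i$, and extracts the $r_i$ from a function with prescribed zeros. That every collection occurs is then inferred from the equality $\#J[2]=2^{2g}$. Two later arguments go in the opposite direction, from roots to divisors. V.~Arul \cite{Arul} treats division by $1-\zeta$ on superelliptic curves by studying the zeros and poles of the entries of an adjugate matrix. R.~Ohashi \cite[Lemma 2.2]{Ohashi} checks by Cantor's doubling algorithm that the formulas give halves when $P$ is one of the $\W_i$.

We read the equation $2\aa=P$ as $\iota(\aa)=\aa-P$. It then says that an ideal $I$ in the class $\aa$ has a linear operator $T$ with
$$T^2=a-x,\qquad Ty=-yT.$$
This operator raises the order of the pole at $\infty$ by one, so $I$ is a copy of $K[t]$, with $T$ acting as $t$. The action of $y$ must have the form $p(t)\mapsto h(t)p(-t)$, and the equation of the curve becomes
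$$h(t)h(-t)=f(a-t^2).$$
To solve this equation for $h$ is to choose the square roots $r_i$. No divisor has to be reduced, multiple points and the case $b=0$ need no attention, and $\#J[2]=2^{2g}$ comes out as a consequence.

Several ingredients are borrowed. The polynomial $h$ (up to sign) and the identity \eqref{norm} below are Zarhin's, and the derivation of this identity from the product $h(t)h(-t)$ appears in \cite{Arul,Ohashi}. Arul's matrices, built from given $r_i$, satisfy a conjugation relation that amounts to $Ty=-yT$ in the hyperelliptic case. The device of generating an ideal by a semilinear operator that raises the pole order comes from V.~G.~Drinfeld's work on elliptic modules \cite{Drinfeld}, where the Frobenius map plays the role of $\iota$. What appears to be new is the observation that every half carries such an operator, and that the theorem can be read off from it.

Section \ref{ideals} translates points of $J$ into ideals. Section \ref{division} contains the theorem and its proof, followed by a short proof of the main result of the sequel \cite{Halves} to \cite{Zarhin}.

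\section{Ideals on hyperelliptic curves}
\label{ideals}

The coordinate ring $R=K[x]\oplus K[x]y$ of the smooth affine curve $\CC\setminus\{\infty\}$ is a Dedekind domain whose units are the nonzero constants. Let $F$ be its field of fractions, and let $z\mapsto\bar z$ be the automorphism of $F$ induced by $\iota$. The maximal ideals of $R$ are the ideals $\mm_Q=(x-c,\,y-d)$ of the points $Q=(c,d)$.

Forgetting the coefficient of $\infty$ identifies divisors of degree zero with fractional ideals, and principal divisors with principal ideals. Hence $J(K)$ is the ideal class group of $R$. We write $[I]\in J(K)$ for the class of a nonzero ideal $I$; it depends only on the isomorphism class of the $R$-module $I$. We have
$$[\mm_Q]=Q,\qquad \mm_Q\bar{\mm}_Q=(x-c)R,\qquad [\bar I]=-[I].$$
Unique factorization of ideals gives the following rule for nonzero ideals $I'\subset I$:
\begin{equation}
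\label{factors}
\text{if $I/I'$ has composition factors $R/\mm_{Q_1},\dots,R/\mm_{Q_m}$, then } I'=\mm_{Q_1}\cdots\mm_{Q_m}I.
\end{equation}

Let $U,V\in K[x]$ be such that $U=\prod_{j=1}^m(x-c_j)$ divides $f-V^2$ and $\deg V<m\le g$. Then the points $Q_j=(c_j,V(c_j))$ lie on $\CC$, and $(U,V)$ is called the {\sl Mumford representation} of
$$\aa=\cl\Bigl(\sum_{j=1}^m(Q_j)-m(\infty)\Bigr).$$
Each point of $J(K)$ has exactly one Mumford representation (\cite[Ch. IIIa]{Mumford}, \cite[Th. 13.7]{Wash}). Only the uniqueness will be used.

\begin{lem}
\label{ideal}
In this notation, $K[x]\,U\oplus K[x]\,(y-V)$ is an ideal of $R$ with class $\aa$.
\end{lem}

\begin{proof}
It is the kernel of the surjective $K[x]$-algebra homomorphism $R\to K[x]/(U)$ that sends $y$ to $V$. The composition factors of $K[x]/(U)$ are the $R/\mm_{Q_j}$, so \eqref{factors} applies.
\end{proof}

\section{Division by 2}
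\label{division}

Fix $P=(a,b)\in\CC(K)$. Let $M_{1/2,P}$ be the set of its halves, and let
$$\RR_{1/2,P}=\Bigl\{\rr=(r_1,\dots,r_{2g+1})\in K^{2g+1}\ \Big|\ r_i^2=a-\alpha_i\ \text{ for all } i,\ \ \prod_{i=1}^{2g+1}r_i=-b\Bigr\}.$$
This set has $2^{2g}$ elements. Indeed, at least $2g$ of the $a-\alpha_i$ are nonzero; the square roots of $2g$ such elements can be chosen freely, and the product condition determines the remaining root. We write $\sym_k=\sym_k(\rr)$ for the $k$th elementary symmetric function of the $r_i$, with $\sym_0=1$.

\begin{thm}[Zarhin]
\label{main}
For $\rr\in\RR_{1/2,P}$ the polynomials
$$U_{\rr}(x)=(-1)^g\sum_{j=0}^g\sym_{2j}\,(a-x)^{g-j},\qquad
V_{\rr}(x)=\sum_{j=1}^g(\sym_{2j+1}-\sym_1\sym_{2j})(a-x)^{g-j}$$
form the Mumford representation of a point $\aa_{\rr}\in J(K)$. Thus, if $c_1,\dots,c_g$ are the roots of $U_{\rr}$ listed with multiplicities, then
$$\aa_{\rr}=\cl\Bigl(\sum_{j=1}^g(Q_j)-g(\infty)\Bigr),\qquad Q_j=(c_j,V_{\rr}(c_j))\in\CC(K).$$
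The map $\rr\mapsto\aa_{\rr}$ is a bijection of $\RR_{1/2,P}$ onto $M_{1/2,P}$, which therefore has $2^{2g}$ elements. Moreover, $U_{\rr}$ is prime to $f$, and
\begin{equation}
\label{roots}
r_i=\sym_1+(-1)^g\frac{V_{\rr}(\alpha_i)}{U_{\rr}(\alpha_i)}\qquad (i=1,\dots,2g+1).
\end{equation}
\end{thm}

\begin{proof}
Put $\mm=\mm_{\iota(P)}=(x-a,\,y+b)$. Since $[\mm]=-P$ and $[\bar I]=-[I]$,
\begin{equation}
\label{half}
2[I]=P\quad\Longleftrightarrow\quad \phi\bar I=\mm I\ \text{ for some }\phi\in F^{*}.
\end{equation}

{\bf Step 1. The formulas.} For $\rr\in\RR_{1/2,P}$ separate even and odd powers of $t$ in
$$h_{\rr}(t):=\prod_{i=1}^{2g+1}(r_i-t)=v(a-t^2)-t\,u(a-t^2).$$
Here $u=(-1)^gU_{\rr}$ and $v=V_{\rr}+\sym_1u$. As $h_{\rr}(t)h_{\rr}(-t)=f(a-t^2)$ and $h_{\rr}(0)=-b$,
\begin{equation}
\label{norm}
f=v^2-(a-x)u^2,\qquad v(a)=-b.
\end{equation}
So the monic polynomial $U_{\rr}$ of degree $g$ divides $f-V_{\rr}^2$, and $(U_{\rr},V_{\rr})$ is a Mumford representation. By Lemma \ref{ideal}, $\aa_{\rr}$ is the class of
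$$I_{\rr}=K[x]\,u\oplus K[x]\,w,\qquad w:=v-y.$$
By \eqref{norm}, a common root of $u$ and $f$ would be a root of $v$, hence a multiple root of $f$. Thus $u(\alpha_i)\ne0$, and $h_{\rr}(r_i)=0$ gives $r_i=v(\alpha_i)/u(\alpha_i)$, which is \eqref{roots}. By \eqref{roots}, $\aa_{\rr}$ determines $r_i-r_l$ for $i\ne l$. It then determines $r_i+r_l$, because $r_i^2-r_l^2=\alpha_l-\alpha_i\neq0$. So $\rr\mapsto\aa_{\rr}$ is injective (cf. \cite[Cor. 3.4]{Zarhin}).

{\bf Step 2. Each $\aa_{\rr}$ is a half.} Take $\phi=w/u$. By \eqref{norm}, $w\bar w=(a-x)u^2$, so
$$\phi\bar I_{\rr}=K[x]\,w\oplus K[x]\,(a-x)u.$$
The quotient $I_{\rr}/\phi\bar I_{\rr}$ is a line spanned by $u$. It is killed by $a-x$ and $w$, which generate $\mm$ because $v(a)=-b$. Hence $\phi\bar I_{\rr}=\mm I_{\rr}$ by \eqref{factors}, and $2\aa_{\rr}=P$.

{\bf Step 3. Each half is some $\aa_{\rr}$.} Let $I\subset R$ be a nonzero ideal with $\phi\bar I=\mm I$. Multiplying this equality by its conjugate gives $\phi\bar\phi R=(x-a)R$, so after scaling $\phi$ by a constant we have $\phi\bar\phi=a-x$. In particular, $\phi$ has a simple pole at $\infty$. The $K$-linear operator $T\colon I\to I$, $Tz=\phi\bar z$, satisfies
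$$T^2=a-x,\qquad Ty=-yT,\qquad TI=\mm I,$$
and it raises the order of the pole at $\infty$ by exactly one. Let $e\in I$ be a nonzero element with the least pole order. Then $e,Te,T^2e,\dots$ realize each pole order occurring in $I$ exactly once, so they form a $K$-basis of $I$.

Write $ye=h(T)e$ with $h\in K[t]$. Then
$$f(a-T^2)e=y^2e=h(-T)h(T)e,\qquad (h(T)+b)e=(y+b)e\in TI,$$
that is, $h(t)h(-t)=f(a-t^2)$ and $h(0)=-b$. So $h$ has degree $2g+1$ and leading coefficient $\pm1$. Changing the sign of $\phi$ replaces $h(t)$ by $h(-t)$, so we may assume that $h=\prod_i(r_i-t)$ with $r_i\in K$. Now $\prod_i(r_i^2-t^2)=\prod_i(a-\alpha_i-t^2)$ and $\prod_ir_i=-b$. After renumbering the $r_i$, this says that $h=h_{\rr}$ with $\rr\in\RR_{1/2,P}$.

Finally, $ye=h_{\rr}(T)e$ reads $ye=ve-u\,Te$, or $u\,Te=we$. Since $I=K[x]\,e+K[x]\,Te$, we get $uI=eI_{\rr}$, and so $[I]=\aa_{\rr}$.
\end{proof}

\begin{rem}
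If one takes $\#M_{1/2,P}=2^{2g}$ as known, as is done in \cite{Zarhin}, then either one of Steps 2 and 3 may be omitted, since Step 1 produces $2^{2g}$ distinct points.
\end{rem}

\begin{rem}
\label{model}
With $\phi=w/u$, the operator $Tz=\phi\bar z$ on $I_{\rr}$ satisfies $T^2=a-x$, $Tu=w$ and $yu=vu-uw=h_{\rr}(T)u$. Hence $p(t)\mapsto p(T)u$ identifies $I_{\rr}$ with $K[t]$, on which $R$ acts by
$$x\cdot p(t)=(a-t^2)\,p(t),\qquad y\cdot p(t)=h_{\rr}(t)\,p(-t).$$
In particular, the $r_i$ are the eigenvalues of $T$ on $I_{\rr}/yI_{\rr}=K[t]/(h_{\rr})$.
\end{rem}

The next statement is the main result of \cite{Halves}. There it is obtained from explicit formulas for adding $\W_i$ and from the irreducibility of an auxiliary curve.

\begin{cor}[Zarhin]
Let $S\subset\{1,\dots,2g+1\}$ have even cardinality, and let $\rr'$ be obtained from $\rr\in\RR_{1/2,P}$ by changing the signs of the $r_i$ with $i\in S$. Then
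$$\aa_{\rr'}=\aa_{\rr}+\sum_{i\in S}\W_i.$$
\end{cor}

\begin{proof}
Put $q(t)=\prod_{i\in S}(r_i-t)$, so that $q(t)h_{\rr'}(t)=q(-t)h_{\rr}(t)$. In the models of Remark \ref{model}, this identity says that multiplication by $q$ is an $R$-linear injection $I_{\rr'}\to I_{\rr}$. On its cokernel $K[t]/(q)$ the function $y$ acts as zero, because $q$ divides $h_{\rr}$, and $x$ has the eigenvalues $a-r_i^2=\alpha_i$ with $i\in S$. The composition factors of the cokernel are therefore the $R/\mm_{\W_i}$ with $i\in S$, and \eqref{factors} gives the claim.
\end{proof}

\begin{ex}
For $g=1$ the theorem gives $\aa_{\rr}=(a+\sym_2,\,-b-\sym_1\sym_2)$. On the curve $y^2=(x+1)(x+4)(x+9)$ over the complex numbers, take $P=(0,-6)$ and $\rr=(1,2,3)$. Then $u=11-x$, $v=6-6x$ and $\aa_{\rr}=(11,-60)$. The line $y=v(x)$ is tangent to the curve at this point and passes through $\iota(P)=(0,6)$.
\end{ex}

\end{document}
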